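\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\cone}{\operatorname{Cone}}
\newcommand{\ulim}{\lim\nolimits^{\omega}}

\begin{document}

\title{Direct and inverse limits of asymptotic cones of CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

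\begin{abstract}
Geodesic retraction links the asymptotic cones of a CAT(0) space into a system. For proper cocompact spaces, Kent and Ricks identified its direct limit with the Tits cone and asked whether its inverse limit is the ultrapower of the Tits cone. We study both limits for arbitrary sequences of complete CAT(0) spaces. The direct limit is always the Tits cone of the ultralimit. In the Mathias model of set theory, the inverse limit is the ultralimit of the Tits cones, for all spaces and all ultrafilters. Under the continuum hypothesis we determine exactly which spaces have this property; a proper cocompact space has it only if its Tits boundary is compact. The question of Kent and Ricks is therefore independent of ZFC.
\end{abstract}

\maketitle

\section{Introduction}

The geometry at infinity of a CAT(0) space $X$ can be examined by following geodesic rays or by shrinking the metric. Following rays leads to the Tits boundary $\partial_TX$ and to the Euclidean cone over it, the \emph{Tits cone} $C_TX$. Shrinking the metric leads to the asymptotic cones of $X$, one for each ultrafilter $\omega$ on $\N$ and each scaling sequence. The Tits cone sits inside each of these, and it is a retract of each when $X$ is proper; see \cite[Section 10]{Kleiner} and \cite{KR}.

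Kent and Ricks \cite{KR} observed that, once $\omega$ is fixed, sliding points toward the basepoint maps the cone at any scale to the cones at all smaller scales. For $X$ proper and cocompact, they proved that the direct limit of this system is $C_TX$, and that the ultrapower $\ulim C_TX=\cone(\partial^\omega_\angle X)$ embeds isometrically in the inverse limit. They asked whether the inverse limit is isometric to this ultrapower \cite[Question 7.1]{KR}, and noted that surjectivity of the embedding was unclear even for trees.

We will remove the hypotheses from their theorems and settle their question. We allow any sequence $(X_n,o_n)$ of pointed complete CAT(0) spaces, which includes the case of one space with moving observation points.

\begin{thmA}[Theorem \ref{direct}]\label{A}
For every sequence of pointed complete CAT(0) spaces and every $\omega$, the direct limit of the asymptotic cones is canonically isometric to $C_T(\ulim X_n)$.
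\end{thmA}

\noindent For a single proper space with a fixed basepoint this limit is $C_TX$, with no need for cocompactness. Corollary \ref{direct cor} says exactly when the same holds for a space that is not proper.

Taking the two operations in the other order gives a canonical isometric embedding $\Psi$ of $\ulim C_TX_n$ into the inverse limit. One expects $\Psi$ to be onto, and it is consistent that this always happens. The \emph{Mathias model} is obtained from a model of the continuum hypothesis (CH) by a countable support iteration of Mathias forcing of length $\aleph_2$.

\begin{thmA}[Theorem \ref{mathias}]\label{B}
In the Mathias model, for every sequence of pointed complete CAT(0) spaces and every $\omega$, the map $\Psi$ is an isometry from $\ulim C_TX_n$ onto the inverse limit of the asymptotic cones.
\end{thmA}

Under CH there is an obstruction. Roughly, we call $X$ \emph{branching} if, for arbitrarily large $k$, it has geodesics that can split at a definite angle $k$ times in succession, each time as late as we please (Definition \ref{branching}).

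\begin{thmA}[Theorem \ref{dichotomy}]\label{C}
Let $X$ be a complete CAT(0) space with a fixed basepoint. If $X$ is not branching, then $\Psi$ is onto for every $\omega$. If $X$ is branching and CH holds, then $\Psi$ is onto for no $\omega$.
\end{thmA}

\noindent We show that a proper cocompact space with noncompact Tits boundary is branching. This gives the answer in the setting of \cite{KR}.

\begin{corA}[Corollary \ref{cocompact cor} and Theorem \ref{mathias}]\label{D}
Let $X$ be a proper cocompact CAT(0) space and $\omega$ any nonprincipal ultrafilter on $\N$.
\begin{enumerate}[(i)]
\item If $\partial_TX$ is compact, the inverse limit is isometric to $\ulim C_TX$.
\item If $\partial_TX$ is not compact, the two spaces are isometric in the Mathias model, while under CH they have different cardinalities.
\end{enumerate}
\end{corA}

\noindent A group acting geometrically on a CAT(0) space with compact Tits boundary is virtually abelian (see \cite{Bosche} and \cite[Section 6]{KR}), so case (ii) covers all other CAT(0) groups. If ZFC is consistent, then the question of Kent and Ricks is undecidable already for the trivalent tree, whether it is asked for some ultrafilter or for all of them.

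Kramer, Shelah, Tent and Thomas \cite{KSTT} showed that the number of asymptotic cones of certain lattices depends on CH. The closest precedent for Theorem \ref{B} concerns ordered fields. Answering a question of Keisler and Schmerl \cite{KS}, Shelah \cite{Shelah} proved it consistent that for \emph{some} ultrafilter on $\N$ every full branch of an ultraproduct of countable trees is an ultraproduct of branches, and hence that $\R^\N/\omega$ is Scott complete. Theorem \ref{B} concerns all ultrafilters, and must deal with branches known only up to sublinear error. We deduce it from a Helly-type theorem in the Mathias model, which also shows that there $\R^\N/\omega$ is Scott complete for \emph{every} $\omega$ (Corollary \ref{scott}).

Sections \ref{s:tits} and \ref{s:limits} set up the objects, and Section \ref{s:direct} treats the direct limit. Section \ref{s:inverse} contains the geometry of the inverse limit. Forcing is confined to Section \ref{s:mathias}.

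\section{Boundaries and Tits cones}\label{s:tits}

Our reference for CAT(0) geometry is \cite{BH}. All CAT(0) spaces are assumed complete; passing to the completion changes no asymptotic cone. Let $X$ be such a space, with basepoint $o$. Put $|x|=\dist(o,x)$. For $0\le t\le|x|$ let $x[t]$ be the point of $[o,x]$ at distance $t$ from $o$, and for $\lambda\in[0,1]$ put $\lambda x=x[\lambda|x|]$. If $w$ is the midpoint of $[x,y]$, the CAT(0) condition gives
\begin{gather}
\dist(\lambda x,\lambda y)\le\lambda\dist(x,y),\label{convex}\\
\dist(x,y)^2\le 2|x|^2+2|y|^2-4|w|^2.\label{CN}
\end{gather}

\begin{defn}[Tits cone]
Let $C_TX$ be the set of geodesic rays $c\colon[0,\infty)\to X$ with $c(0)=o$ and constant speed $|c|\ge0$. Put
\[\rho_t(c,c')=\frac{\dist(c(t),c'(t))}{t},\qquad \rho(c,c')=\lim_{t\to\infty}\rho_t(c,c').\]
By \eqref{convex}, $\rho_t$ is nondecreasing in $t$. By \cite[II.9.8]{BH}, $(C_TX,\rho)$ is the Euclidean cone over $\partial_TX$ (a point if $\partial_TX$ is empty).
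\end{defn}

The rays of unit speed form the boundary $\partial X$. The visual topology on $\partial X$ is that of pointwise convergence; it is compact and metrizable when $X$ is proper. On $\partial X$ we have $\rho=2\sin(\angle/2)$. Thus $\rho$ induces the Tits topology and is invariant under the isometries of $X$. As the supremum of the $\rho_t$, it is visually lower semicontinuous.

\begin{defn}[Steep sets]
Let $H(X)$ be the set of convex $1$-Lipschitz functions $h\colon X\to\R$ with $h(o)=0$. If $X$ is separable, $H(X)$ is compact and metrizable in the topology of pointwise convergence. For $h\in H(X)$ and $0<\epsilon<1$ let
\[Q_\epsilon(h)=\{y\in X\mid h(y)\le-(1-\epsilon)|y|\}.\]
\end{defn}

The next lemma lets us produce rays without properness. The argument is a familiar one; compare \cite{KM} and \cite[Section 3]{KLM}.

\begin{lem}\label{steep}
If $Q_\epsilon(h)$ is unbounded, there is $\alpha\in\partial X$ such that $\dist(y,\alpha(|y|))\le\sqrt{8\epsilon}\,|y|$ for all $y\in Q_\epsilon(h)$.
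\end{lem}

\begin{proof}
Let $m(t)=-\inf\{h(y)\mid |y|\le t\}$. Since $h(\lambda y)\le\lambda h(y)$, the ratio $m(t)/t$ is nonincreasing. Its limit $\mu$ is at least $1-\epsilon$, because $Q_\epsilon(h)$ is unbounded. The sets
\[B_k=\{w\mid |w|\le k,\ h(w)\le 1-\mu k\}\]
are nonempty and convex, and $(k/l)B_l\subset B_k$ for $l\ge k$. If $w\in B_k$ then $m(|w|)\ge\mu k-1$. As $m(t)=\mu t+o(t)$, it follows that $|w|=k-o(k)$ uniformly on $B_k$. So $\diam B_k=o(k)$ by \eqref{CN}.

Choose $y_k\in B_k$. For $l\ge k\ge t$, \eqref{convex} gives
\[\dist\bigl((t/k)y_k,(t/l)y_l\bigr)\le(t/k)\diam B_k.\]
Hence $\alpha(t)=\lim_k(t/k)y_k$ exists. It defines a unit speed ray with $h(\alpha(t))\le-\mu t$.

Let $y\in Q_\epsilon(h)$ and $t=|y|$. The midpoint $w$ of $[y,\alpha(t)]$ has $h(w)\le-(1-\epsilon)t$, so $|w|\ge(1-\epsilon)t$. Now \eqref{CN} gives $\dist(y,\alpha(t))^2\le8\epsilon t^2$.
\end{proof}

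\section{Metric limits}\label{s:limits}

Throughout, $\omega$ is a nonprincipal ultrafilter on $\N=\{1,2,\dots\}$. A statement about $n$ holds \emph{almost surely} if it holds on a set in $\omega$, and sequences need only be defined almost surely. The ultralimit $\ulim(Z_n,e_n)$ of pointed metric spaces consists of the sequences $(z_n)$ with $\ulim\dist(e_n,z_n)<\infty$, with distance $\ulim\dist(z_n,z_n')$ and with points at distance zero identified. It is always complete, and it is CAT(0) if the $Z_n$ are \cite[I.5.53, II.3.10]{BH}.

Fix a sequence $(X_n,o_n)$ of pointed CAT(0) spaces, and put $X_\omega=\ulim(X_n,o_n)$. The next two definitions follow \cite{KR}.

\begin{defn}[The system of cones]
A \emph{scale} is a sequence $d=(d_n)$ of positive reals with $\ulim d_n=\infty$. Write $d'\preceq d$ if $d_n'\le d_n$ almost surely. The \emph{asymptotic cone} at scale $d$ is $\Con_d=\ulim(X_n,\dist/d_n,o_n)$. For $d'\preceq d$ define
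\[\Theta^d_{d'}\colon\Con_d\to\Con_{d'},\qquad (x_n)\mapsto\bigl((d_n'/d_n)x_n\bigr).\]
By \eqref{convex} these maps are well defined and $1$-Lipschitz. They preserve the distance to the basepoint, and $\Theta^{d'}_{d''}\circ\Theta^d_{d'}=\Theta^d_{d''}$.
\end{defn}

\begin{defn}[Direct and inverse limits]
For $x\in\Con_d$ and $y\in\Con_{d'}$, take the infimum of $\dist(\Theta^d_{d''}x,\Theta^{d'}_{d''}y)$ over all $d''\preceq d,d'$. This is a pseudometric on the disjoint union of the cones, and the associated metric space is the \emph{direct limit}.

The \emph{inverse limit} $L$ is the set of families $x=(x^d)$, $x^d\in\Con_d$, with $\Theta^d_{d'}x^d=x^{d'}$ whenever $d'\preceq d$. Its metric is $\sup_d\dist(x^d,y^d)$. The \emph{norm} of $x$ is the distance from $x^d$ to the basepoint, which does not depend on $d$.
\end{defn}

Define $\Psi\colon\ulim C_TX_n\to L$ by $\Psi(c)^d=(c_n(d_n))$, the Tits cones being based at their vertices. For a constant sequence this is the map of \cite[Section 4]{KR}.

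\begin{lem}\label{embedding}
The map $\Psi$ is an isometric embedding with closed image. It is onto if its image contains every point of norm one.
\end{lem}

\begin{proof}
We have $\dist(\Psi(c)^d,\Psi(c')^d)=\ulim\rho_{d_n}(c_n,c_n')\le\ulim\rho(c_n,c_n')$. Equality holds if $d_n\ge n$ is so large that $\rho_{d_n}(c_n,c_n')\ge\rho(c_n,c_n')-1/n$. The image is complete, hence closed.

The only point of norm zero is the image of the vertex. If $x$ has norm $s>0$, regard a representative of $x^{d/s}$ as a point of $\Con_d$. As $d$ varies this gives a point of $L$ of norm one. If that point is $\Psi(c)$, then $x$ is the image of the rays $t\mapsto c_n(st)$.
\end{proof}

Let $x\in L$ have norm one. Choose a representative $(x^{2d}_n)$ of $x^{2d}$ and put $z^d_n=x^{2d}_n[d_n]$. Then $(z_n^d)$ represents $x^d$, we have $|z^d_n|=d_n$ almost surely, and
\begin{equation}\label{coherent}
\ulim\frac{\dist(z^D_n[d_n],z^d_n)}{d_n}=0\qquad\text{whenever } d\preceq D.
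\end{equation}
Whenever a point of $L$ of norm one is under discussion, $z^d$ denotes such a representative.

\section{Direct limits of asymptotic cones}\label{s:direct}

For $x=(x_n)\in\Con_d$ and $t\ge0$, put $\Theta_d(x)(t)=((t/d_n)x_n)\in X_\omega$. Then $\Theta_d(x)$ is a ray of speed $|x|$. By \eqref{convex}, $\Theta_d\colon\Con_d\to C_TX_\omega$ is well defined and $1$-Lipschitz. Also $\Theta_{d'}\circ\Theta^d_{d'}=\Theta_d$.

\begin{thm}\label{direct}
The maps $\Theta_d$ induce an isometry from the direct limit of the asymptotic cones onto $C_TX_\omega$.
\end{thm}

\begin{proof}
Any two points of the direct limit are represented by points $x,y$ of one cone $\Con_d$. Put $r=\rho(\Theta_dx,\Theta_dy)$. Since $\Theta_{d'}$ is $1$-Lipschitz, $\dist(\Theta^d_{d'}x,\Theta^d_{d'}y)\ge r$ for all $d'\preceq d$. Let $d_n'$ be the largest integer $k\le\min\{n,d_n\}$ such that
\[\dist\bigl((k/d_n)x_n,(k/d_n)y_n\bigr)\le kr+1.\]
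Each fixed $k$ satisfies this almost surely, because $\rho_k\le\rho$. So $d'$ is a scale, $d'\preceq d$, and $\dist(\Theta^d_{d'}x,\Theta^d_{d'}y)\le r$. Thus the induced map preserves distances.

Let $c\in C_TX_\omega$, and choose a representative $(y^k_n)$ of $c(k)$ for each $k\in\N$. Geodesics in $X_\omega$ are unique, so $((j/k)y_n^k)$ represents $c(j)$ for $j\le k$. Therefore each fixed $k$ almost surely satisfies
\[\bigl||y^k_n|-k|c|\bigr|\le1\quad\text{and}\quad\dist\bigl((j/k)y^k_n,y^j_n\bigr)\le1/k\ \text{ for } j=1,\dots,k.\]
Let $d_n$ be the largest $k\le n$ with these properties, and put $x_n=y_n^{d_n}$. Then $d$ is a scale, $x\in\Con_d$, and $\Theta_d(x)(j)=c(j)$ for all $j\in\N$. Hence $\Theta_d(x)=c$.
\end{proof}

When $(X_n,o_n)=(X,o)$ for all $n$, the inclusion $X\subset X_\omega$ embeds $C_TX$ in the direct limit.

\begin{cor}\label{direct cor}
This embedding is onto if and only if, for all $R,\eta>0$, there is $T\ge R$ such that $\{x[R]\mid |x|\ge T\}$ is covered by finitely many balls of radius $\eta$. In particular it is onto for every proper CAT(0) space.
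\end{cor}

\begin{proof}
By Theorem \ref{direct}, the unit speed rays of $X_\omega$ from the basepoint are the maps $R\mapsto(x_n[R])$ with $\ulim|x_n|=\infty$. If the condition holds, then for every $\eta$ the points $x_n[R]$ lie almost surely in a single ball of radius $\eta$. So they converge along $\omega$ in the complete space $X$, and the ray lies in $X$.

If the condition fails for $R$ and $\eta$, choose $x_n$ inductively with $|x_n|\ge R+n$ and with the points $x_n[R]$ pairwise at least $\eta$ apart. Then $(x_n[R])\notin X$.
\end{proof}

\begin{exa}
Glue segments of lengths $1,2,3,\dots$ at a common endpoint $o$. The resulting tree has empty boundary, but the direct limit of its cones is a union of continuum many rays from a point.
\end{exa}

\section{Inverse limits of asymptotic cones}\label{s:inverse}

Both of our surjectivity results rest on the following criterion. To approximate a point of $L$ by a sequence of rays, it is enough to trap it by finitely many convex functions on each $X_n$.

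\begin{lem}\label{criterion}
Let $x\in L$ have norm one and let $0<\epsilon<1$. Suppose there are finite sets $F_n\subset H(X_n)$ such that, for every sufficiently large scale $d$, almost surely $z_n^d\in\bigcup_{h\in F_n}Q_\epsilon(h)$. Then $\dist(x,\im\Psi)\le9\sqrt\epsilon$.
\end{lem}

\begin{proof}
Put $\eta=\sqrt{8\epsilon}$. For each $h\in F_n$ with $Q_\epsilon(h)$ unbounded take the ray given by Lemma \ref{steep}, and let $A_n$ be the finite set of these rays. Choose a scale $T$ so large that the hypothesis holds for all $d\succeq T$ and, for every $n$,
\begin{enumerate}[(a)]
\item each bounded $Q_\epsilon(h)$, $h\in F_n$, lies in the open ball of radius $T_n$ about $o_n$;
\item $\rho(\alpha,\alpha')\le\rho_{T_n}(\alpha,\alpha')+1/n$ for all $\alpha,\alpha'\in A_n$.
\end{enumerate}
Let $d\succeq T$. By (a), almost surely there is $\alpha^d_n\in A_n$ with $\dist(z^d_n,\alpha^d_n(d_n))\le\eta d_n$. By \eqref{convex}, $\dist(z^d_n[T_n],\alpha^d_n(T_n))\le\eta T_n$. Together with \eqref{coherent} this gives $\ulim\rho_{T_n}(\alpha^d_n,\alpha^T_n)\le2\eta$. By (b), $\ulim\rho(\alpha^d_n,\alpha^T_n)\le2\eta$, and so
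\[\dist\bigl(x^d,\Psi(\alpha^T)^d\bigr)\le3\eta\le9\sqrt\epsilon.\]
The left side is nondecreasing in $d$, so the bound holds at every scale.
\end{proof}

\subsection*{Branching spaces}
For the rest of this section $(X_n,o_n)=(X,o)$ for all $n$. The next definition is modeled on the Cantor--Bendixson and Szlenk derivations.

\begin{defn}[Branching]\label{branching}
Fix $0<\epsilon<1$ and put $R_0=\{x\in X\mid|x|\ge1\}$. Let $R_{k+1}$ be the set of $x\in R_0$ for which there are arbitrarily large $t$ and points $y,y'\in R_k$ with
\begin{gather*}
|y|=|y'|=t,\qquad \dist(y,y')\ge\epsilon t,\\
\dist\bigl(y[|x|],x\bigr)\le\frac{|x|}{k+1},\qquad \dist\bigl(y'[|x|],x\bigr)\le\frac{|x|}{k+1}.
\end{gather*}
We call $y,y'$ \emph{witnesses} for $x$. The space $X$ is \emph{branching} if, for some $\epsilon$, every $R_k$ is nonempty.
\end{defn}

Induction shows that $R_{k+1}\subset R_k$. By \eqref{convex}, if $x\in R_k$ and $1\le s\le|x|$, then $x[s]\in R_k$.

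\begin{lem}\label{not onto implies branching}
If $\Psi$ is not onto, then $X$ is branching.
\end{lem}

\begin{proof}
By Lemma \ref{embedding} there are $x\in L$ of norm one and $0<\epsilon<1$ with $\dist(x,\im\Psi)>9\sqrt\epsilon$. We show by induction on $k$ that, for every scale $d$, almost surely $z^d_n\in R_k$. The case $k=0$ is clear. Assume the claim for $k$, and suppose that for some $d$ almost surely $z^d_n\notin R_{k+1}$. Put
\[Z_n=\Bigl\{y\in R_k\ \Big|\ |y|\ge d_n,\ \dist(y[d_n],z^d_n)\le\frac{d_n}{k+1}\Bigr\}.\]
Almost surely there is $T_n\ge d_n$ such that any two points of $Z_n$ with the same norm $t\ge T_n$ are less than $\epsilon t$ apart. By the inductive hypothesis and \eqref{coherent}, for every $D\succeq d$ almost surely $z^D_n\in Z_n$. Since $D$ is arbitrary, $Z_n$ is almost surely unbounded.

For such $n$ choose $y_j\in Z_n$ with $|y_j|\to\infty$, and put
\[h_n=\limsup_{j\to\infty}\bigl(\dist(y_j,\cdot)-|y_j|\bigr)\in H(X).\]
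Let $y\in Z_n$ with $t=|y|\ge T_n$. For large $j$ we have $y_j[t]\in Z_n$, so $\dist(y_j,y)\le|y_j|-t+\epsilon t$. Thus $y\in Q_\epsilon(h_n)$. In particular, for every $D\succeq T$, almost surely $z^D_n\in Q_\epsilon(h_n)$. Lemma \ref{criterion} with $F_n=\{h_n\}$ now contradicts the choice of $\epsilon$.
\end{proof}

For the converse we adapt the usual construction of many branches in a saturated structure. Since $\omega$ names the ultrafilter, we write $\aleph_1$ and $\aleph_2$ for the initial ordinals as well as for the cardinals.

\begin{lem}\label{many}
Assume CH. If $X$ is branching, then $L$ has at least $2^{\aleph_1}$ points of norm one.
\end{lem}

\begin{proof}
Fix $\epsilon$ as in Definition \ref{branching}. Call a sequence $y=(y_n)$ \emph{deep} if for each $k$ almost surely $y_n\in R_k$. Choosing $y_n\in R_n$ gives a deep sequence. Say that $y'$ \emph{extends} $y$ if $|y_n'|\ge|y_n|$ almost surely and
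\[\ulim\dist\bigl(y_n'[|y_n|],y_n\bigr)/|y_n|=0.\]
This relation is transitive by \eqref{convex}. We need two facts.

First, given a deep $y$ and a scale $d$, there are deep extensions $y',y''$ of $y$ with $|y_n'|=|y_n''|\ge d_n$ and $\dist(y_n',y_n'')\ge\epsilon|y_n'|$ almost surely. To see this, let $k_n$ be the largest $k\le n$ with $y_n\in R_{k+1}$. Then $\ulim k_n=\infty$, and we take sufficiently distant witnesses for $y_n$ in $R_{k_n}$.

Second, if $y^1,y^2,\dots$ are deep and each extends its predecessors, they have a common deep extension. Let $j_n$ be the largest $j\le n$ such that $y^j_n\in R_j$ and, for all $i\le j$,
\[|y^j_n|\ge|y^i_n|\quad\text{and}\quad\dist\bigl(y^j_n[|y^i_n|],y^i_n\bigr)\le|y^i_n|/j.\]
Each fixed $j$ qualifies almost surely. So $\ulim j_n=\infty$, and $(y_n^{j_n})$ is the required extension.

By CH we can list all scales as $d^\xi$, $\xi<\aleph_1$. We choose a deep $y^\sigma$ for each binary sequence $\sigma$ of countable ordinal length, extending those chosen for the initial segments of $\sigma$. If $\sigma$ has length $\xi$, obtain $y^{\sigma0}$ and $y^{\sigma1}$ from the first fact with $d=d^\xi$. At limit lengths use the second fact.

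Let $\tau$ be a binary sequence of length $\aleph_1$. For $\xi<\aleph_1$, the sequence $y=y^{\tau|(\xi+1)}$ represents a point of norm one in the cone at scale $(|y_n|)\succeq d^\xi$. These scales are cofinal and the points are compatible with the connecting maps, so they determine a point $x_\tau\in L$ of norm one. If $\tau\ne\tau'$, looking at their first difference gives $\dist(x_\tau,x_{\tau'})\ge\epsilon$.
\end{proof}

\begin{thm}\label{dichotomy}
Let $X$ be a pointed complete CAT(0) space and $\omega$ a nonprincipal ultrafilter on $\N$.
\begin{enumerate}[(i)]
\item If $X$ is not branching, then $\Psi$ is onto.
\item Assume CH. If $X$ is branching, then $\Psi$ is not onto. If $X$ is also separable, then $L$ has strictly larger cardinality than $\ulim C_TX$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is Lemma \ref{not onto implies branching}. If $X$ is separable, then $X$, $C_TX$ and $\ulim C_TX$ all have at most $2^{\aleph_0}$ points. In this case (ii) follows from Lemma \ref{many}.

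For a general branching $X$, choose a countable set $S\ni o$ that meets every $R_k$ and contains arbitrarily distant witnesses for each point of each $S\cap R_{k+1}$. Its closed convex hull $Y$ is separable. By induction $S\cap R_k(X)\subset R_k(Y)$, so $Y$ is branching. Hence the inverse limit for $Y$, which is a subspace of $L$, has a point $x$ of norm one that does not come from $\ulim C_TY$. Take its representatives $z^d_n$ in $Y$.

Suppose $x=\Psi(c)$ for rays $c_n$ in $X$, which we may take of unit speed. Let $h_n\in H(Y)$ be the restriction of the Busemann function of $c_n$. Then $h_n(z^d_n)\le-d_n+\dist(z^d_n,c_n(d_n))$. So Lemma \ref{criterion} applies in $Y$ for every $\epsilon$, with $F_n=\{h_n\}$. By Lemma \ref{embedding}, $x$ comes from $\ulim C_TY$, a contradiction.
\end{proof}

\subsection*{Cocompact spaces}
Here \emph{cocompact} means that the full isometry group of $X$ acts cocompactly. We use the theorem of Geoghegan and Ontaneda \cite{GO}: if $X$ is a noncompact proper cocompact CAT(0) space, there is $K$ such that for all $p,y\in X$ some geodesic ray from $p$ passes within $K$ of $y$. Bosch\'e \cite{Bosche} found Euclidean factors in spaces with compact Tits boundary. In the next proof a Euclidean factor arises from a single point at which the visual and Tits topologies agree.

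\begin{prop}\label{cocompact}
If a proper cocompact CAT(0) space $X$ is not branching, then $\partial_TX$ is compact.
\end{prop}

\begin{proof}
We may assume $X$ is noncompact. Topological terms refer to the visual topology unless $\rho$ is mentioned.

Fix $0<\epsilon<1$. Suppose there is a nonempty open $V\subset\partial X$ all of whose nonempty open subsets have $\rho$-diameter greater than $\epsilon$. We claim that $\alpha(s)\in R_k$ for all $\alpha\in V$, $s\ge1$ and $k$. Indeed, the open set $\{\beta\in V\mid\rho_s(\alpha,\beta)<1/(k+1)\}$ contains $\beta,\beta'$ with $\rho(\beta,\beta')>\epsilon$. If the claim holds for $k$, then $\beta(t),\beta'(t)$ witness $\alpha(s)\in R_{k+1}$ for all large $t$. The claim makes $X$ branching, so no such $V$ exists. Thus the open sets of $\rho$-diameter at most $\epsilon$ have dense union. By Baire's theorem there is a dense set $G\subset\partial X$ such that $\alpha_j\to\alpha\in G$ implies $\rho(\alpha_j,\alpha)\to0$.

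Fix $\alpha\in G$, and choose isometries $g_j$ such that the points $g_j\alpha(j)$ stay bounded. Along a subsequence, the maps $t\mapsto g_j\alpha(j+t)$ converge to a geodesic line $\gamma$. Then $g_jo\to\gamma(-\infty)$, and the boundary points $g_j\alpha$ converge to $\xi=\gamma(+\infty)$.

Let $y\in X$, and choose rays $r_j$ from $g_jo$ passing within $K$ of $y$. The rays $g_j^{-1}r_j$ start at $o$ and pass within a bounded distance of $\alpha(j)$, so they converge to $\alpha$. As $\alpha\in G$, we get $\rho(r_j(\infty),g_j\alpha)\to0$. After a shift of parameters, a subsequence of the $r_j$ converges to a line passing within $K$ of $y$. Its backward endpoint is $\gamma(-\infty)$, and by lower semicontinuity its forward endpoint is $\xi$. So this line is parallel to $\gamma$.

Let $P$ be the union of the lines parallel to $\gamma$. We have shown that every point of $X$ is within $K$ of $P$. The set $P$ is closed and convex, and splits as $Y\times\R$ \cite[II.2.14]{BH}. Write $\zeta_q$ for the ray from $q$ to a boundary point $\zeta$. For $p\in P$ the ray $\zeta_p$ lies in $P$, since it is a limit of segments from $p$ to points of $P$. By the splitting, $\xi_p$ and $\zeta_p$ lie in a flat half-plane or a line, so $\dist(\xi_p(t),\zeta_p(t))=t\rho(\xi,\zeta)$. Moving the initial point by at most $K$ gives
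\begin{equation}\label{straight}
\rho(\xi,\zeta)\le\frac{\dist(\xi_q(t),\zeta_q(t))+2K}{t}\qquad(q\in X,\ \zeta\in\partial X,\ t>0).
\end{equation}

Take $q=o$ and $\zeta=g_j\alpha$, and let first $j$ and then $t$ tend to infinity. This shows that $\rho(g_j^{-1}\xi,\alpha)=\rho(\xi,g_j\alpha)\to0$. Property \eqref{straight} is invariant under isometries, so it also holds with $g_j^{-1}\xi$ in place of $\xi$. Passing to the limit,
\[\rho(\alpha,\zeta)\le\rho_t(\alpha,\zeta)+2K/t\qquad(\zeta\in\partial X,\ t>0).\]
This holds for all $\alpha\in G$. Since $\rho$ is lower semicontinuous and $\rho_t$ is continuous, it holds for all $\alpha\in\partial X$. So visual convergence implies $\rho$-convergence, and $(\partial X,\rho)$ is compact.
\end{proof}

\begin{cor}\label{cocompact cor}
Let $X$ be a proper cocompact CAT(0) space. If $\partial_TX$ is compact, then $\Psi$ is onto. If $\partial_TX$ is not compact and CH holds, then $L$ has strictly larger cardinality than $\ulim C_TX$.
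\end{cor}

\begin{proof}
The second statement follows from Proposition \ref{cocompact} and Theorem \ref{dichotomy}. For the first we may assume $X$ is noncompact. Given $\epsilon$, choose a finite $(\epsilon/2)$-net in $(\partial X,\rho)$, and let $F$ be the set of its Busemann functions. A point $y$ with $|y|=t$ is within $2K+\epsilon t/2$ of $\beta(t)$ for some $\beta$ in the net. So $y\in\bigcup_{h\in F}Q_\epsilon(h)$ once $t\ge4K/\epsilon$. Now apply Lemmas \ref{criterion} and \ref{embedding}.
\end{proof}

\section{The Mathias model}\label{s:mathias}

A \emph{Mathias condition} is a pair $(\sigma,A)$ of subsets of $\N$, with $\sigma$ finite, $A$ infinite, and every element of $\sigma$ below $\min A$. The condition $(\tau,B)$ is stronger if $\sigma\subset\tau\subset\sigma\cup A$ and $B\subset A$. The forcing adds an infinite set $m\subset\N$, and the generic filter consists of the conditions with $\sigma\subset m\subset\sigma\cup A$. It has \emph{pure decision}: given $(\sigma,A)$ and a statement of the forcing language, some $(\sigma,B)$ with $B\subset A$ decides the statement.

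Let $M$ be the Mathias model and $M_\delta$, $\delta<\aleph_2$, its intermediate models. We use the following standard facts \cite{BJ,Baumgartner,Blass}. A \emph{real} is any object coded by a subset of $\N$, such as a sequence of closed subsets of $2^\N$.
\begin{enumerate}[(M1)]
\item Cardinals are preserved. In $M$ we have $2^{\aleph_0}=\aleph_2$, and any $\aleph_1$ functions $\N\to\N$ are eventually dominated by a single function.
\item Each $M_\delta$ contains only $\aleph_1$ reals, and every real of $M$ lies in some $M_\delta$. If $\delta$ has cofinality $\aleph_1$, every real of $M_\delta$ lies in some $M_\xi$ with $\xi<\delta$.
\item If $R\in M$ is a set of reals, then $R\cap M_\delta\in M_\delta$ for all $\delta$ of cofinality $\aleph_1$ in some closed unbounded subset of $\aleph_2$.
\item $M_{\delta+1}=M_\delta[m]$ with $m$ Mathias generic over $M_\delta$. If $m(n)$ denotes the $n$th element of $m$, then $n\mapsto m(n)$ eventually dominates every function $\N\to\N$ in $M_\delta$.
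\item (Laver property.) If $(S_n)\in M_{\delta+1}$ is a sequence of finite sets and $g\in\prod S_n$ lies in $M$, there is $(S_n')\in M_{\delta+1}$ with $g(n)\in S_n'\subset S_n$ and $|S_n'|\le2^n$ for all $n$.
\end{enumerate}
Fact (M3) follows from (M2) and the $\aleph_2$-chain condition, by closing off under the maximal antichains that decide which names belong to $R$; compare \cite{BS}.

Our strategy comes from Laver's work on the Borel conjecture \cite{Laver}: the first generic real sets a precision, and the Laver property disposes of the rest of the iteration up to that precision. For other uses of the Mathias iteration to rule out long chains or to control ultrafilters, see Dordal \cite{Dordal} and Shelah and Spinas \cite{SS}. In the next lemma, what matters is that the finite sets $F_n$ are chosen before the precision $f$.

\begin{lem}\label{one step}
Let $u$ be a nonprincipal ultrafilter on $\N$ and $(\sigma,A)$ a Mathias condition. For each $n$ let $\dot y_n$ name a $2^n$-tuple of points of $2^\N$. There are finite sets $F_n\subset2^\N$ with the following property. For every $f\colon\N\to\N$ there are $U\in u$ and an infinite $B\subset A$ such that $(\sigma,B)$ forces: for all $n\in U$, each entry of $\dot y_n$ has the same first $f(n)$ digits as some member of $F_n$.
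\end{lem}

\begin{proof}
Consider the countably many triples $(\tau,n,k)$ with $\tau\subset\N$ finite and $n,k\in\N$. By pure decision, each infinite set has an infinite subset $B$ such that $(\tau,B)$ decides the first $k$ digits of all entries of $\dot y_n$. Treat the triples in turn, obtaining a decreasing sequence of subsets of $A$, and let $A'\subset A$ be an infinite set almost contained in all of them. For each triple there is then $j=j(\tau,n,k)$, larger than all elements of $\tau$, such that $(\tau,A'\cap[j,\infty))$ decides those digits.

For fixed $\tau$ and $n$ these conditions are comparable. So the decided digits are those of a single $2^n$-tuple $y_{\tau,n}$ in the ground model. Let $F_n$ be the set of all entries of the tuples $y_{\tau,n}$ with $\tau\subset\{1,\dots,n\}$.

Given $f$, put
\[J(n)=\max_{\tau\subset\{1,\dots,n\}}j(\tau,n,f(n)),\qquad I_i=\{n\mid n<i<J(n)\}.\]
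Each $I_i$ is finite, and each $n$ belongs to only finitely many $I_i$. Hence the $I_i$ are pairwise disjoint as $i$ runs over a suitable infinite subset of $A'$. Split that subset into two infinite parts. For at least one part $B$, the set $\bigcup_{i\in B}I_i$ is not in $u$. Let $U\in u$ be its complement, with the numbers up to $\max\sigma$ removed.

Let $m$ be generic with $\sigma\subset m\subset\sigma\cup B$. Take $n\in U$ and put $\tau=m\cap[1,n]$. Every $i\in m$ with $i>n$ lies in $B$, and $i\ge J(n)$ because $n\notin I_i$. So $(\tau,A'\cap[J(n),\infty))$ is in the generic filter. It forces $\dot y_n$ to agree with $y_{\tau,n}$ in the first $f(n)$ digits.
\end{proof}

\begin{thm}\label{helly}
The following holds in the Mathias model, for every $\omega$. Let $K_n$ be nonempty compact metrizable spaces, and let $\mathcal C$ be a family of sequences $C=(C_n)$ of closed sets $C_n\subset K_n$. Suppose that for each $\mathcal C'\subset\mathcal C$ of cardinality at most $\aleph_1$ there is a sequence $(s_n)$ such that, for each $C\in\mathcal C'$, almost surely $s_n\in C_n$. Then there are finite sets $F_n\subset K_n$ such that, for each $C\in\mathcal C$, almost surely $F_n\cap C_n\ne\emptyset$.
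\end{thm}

\begin{proof}
Pulling back by continuous surjections $2^\N\to K_n$, we may assume $K_n=2^\N$. Suppose the conclusion fails. For each sequence $F$ of finite subsets of $2^\N$ choose $C(F)\in\mathcal C$ with $F_n\cap C(F)_n=\emptyset$ almost surely. By (M2) and (M3) there is $\delta$ of cofinality $\aleph_1$ such that
\[u=\omega\cap M_\delta\in M_\delta,\qquad\mathcal C'=\mathcal C\cap M_\delta\in M_\delta,\]
and $C(F)\in\mathcal C'$ for all $F\in M_\delta$. Here closed sets are identified with their codes, the trees of initial segments of their points. In $M_\delta$, the set $u$ is a nonprincipal ultrafilter. Since $|\mathcal C'|\le\aleph_1$, the hypothesis provides a sequence $(s_n)\in M$ for $\mathcal C'$.

Write $M_{\delta+1}=M_\delta[m]$, and apply (M5) to the function sending $n$ to the first $m(n)$ digits of $s_n$. Padding with zeros and repeating entries as needed, we get a sequence $(y_n)\in M_\delta[m]$ of $2^n$-tuples in $2^\N$ such that
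\begin{equation}\label{captured}
\text{$s_n$ has the same first $m(n)$ digits as some entry of $y_n$.}
\end{equation}
Choose Mathias names $(\dot y_n)\in M_\delta$ for these tuples.

Work in $M_\delta$. We claim that densely many conditions force the following statement, for some $C\in\mathcal C'$, $U\in u$ and $f\colon\N\to\N$ depending on the condition:
\begin{itemize}
\item[$(*)$] for all $n\in U$, no entry of $\dot y_n$ has the same first $f(n)$ digits as a point of $C_n$.
\end{itemize}
Given $(\sigma,A)$, take $F$ from Lemma \ref{one step}. There are $C\in\mathcal C'$ and $U_0\in u$ with $F_n\cap C_n=\emptyset$ for $n\in U_0$. Since $F_n$ is finite and $C_n$ is closed, we can choose $f$ so that for $n\in U_0$ no member of $F_n$ shares its first $f(n)$ digits with a point of $C_n$. Apply the lemma to this $f$ and intersect the resulting $U$ with $U_0$. Then $(\sigma,B)$ forces $(*)$, proving the claim.

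By genericity, $(*)$ is true of $(y_n)$ for some such $C,U,f$ in $M_\delta$. By (M4), $m(n)\ge f(n)$ for large $n$. So \eqref{captured} gives $s_n\notin C_n$ for all large $n\in U$. As $U\in\omega$ and $C\in\mathcal C'$, this contradicts the choice of $(s_n)$.
\end{proof}

We return to an arbitrary sequence $(X_n,o_n)$. By (M1), in the Mathias model any $\aleph_1$ scales have an upper bound, and there is an increasing cofinal family $(d^\xi)_{\xi<\aleph_2}$ of integer-valued scales. This allows a reduction to separable spaces.

\begin{lem}\label{separable}
In the Mathias model, for every $x\in L$ of norm one there are separable closed convex sets $Y_n\subset X_n$, containing $o_n$, such that $x$ lies in the inverse limit for $(Y_n,o_n)$.
\end{lem}

\begin{proof}
Write $z^\xi$ for $z^{d^\xi}$, defined for all $n$. For $a\subset\aleph_2$ let $Y_n(a)$ be the closed convex hull of $o_n$ and the points $z^\xi_n$, $\xi\in a$. This set is separable when $a$ is countable. In general it is the union of the $Y_n(a')$ over countable $a'\subset a$, since that union is closed and convex.

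For each $\delta<\aleph_2$ of cofinality $\aleph_1$, choose a countable $a_\delta\subset\delta$ such that, for all $n$ and all integers $0\le k\le|z^\delta_n|$, the point of $Y_n(\delta)$ nearest to $z^\delta_n[k]$ lies in $Y_n(a_\delta)$. We have $\sup a_\delta<\delta$, so Fodor's lemma gives $\gamma<\aleph_2$ with $a_\delta\subset\gamma$ for unboundedly many $\delta$. There are $\aleph_1$ countable sets such that every countable subset of $\gamma$ lies in one of them. Hence a single countable set $a$ contains $a_\delta$ for unboundedly many $\delta$. Put $Y_n=Y_n(a)$.

Given $\xi$, take such a $\delta>\xi$. Almost surely
\[\dist\bigl(z^\delta_n[d^\xi_n],Y_n\bigr)\le\dist\bigl(z^\delta_n[d^\xi_n],Y_n(\delta)\bigr)\le\dist\bigl(z^\delta_n[d^\xi_n],z^\xi_n\bigr).\]
By \eqref{coherent}, $x^{d^\xi}$ has a representative in $\prod Y_n$. The $d^\xi$ are cofinal and the $Y_n$ are convex, so the same is true of every $x^d$.
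\end{proof}

\begin{thm}\label{mathias}
In the Mathias model, $\Psi\colon\ulim C_TX_n\to L$ is a surjective isometry for every sequence of pointed complete CAT(0) spaces and every nonprincipal ultrafilter $\omega$ on $\N$.
\end{thm}

\begin{proof}
Let $x\in L$ have norm one. By Lemma \ref{separable} we may assume the $X_n$ are separable, so that $K_n=H(X_n)$ is compact and metrizable. Fix $0<\epsilon<1$. For each scale $d$ consider the closed sets
\[C^d_n=\{h\in K_n\mid z^d_n\in Q_\epsilon(h)\}.\]
Given at most $\aleph_1$ scales, let $D$ be an upper bound for them and put $s_n=\dist(z^D_n,\cdot)-|z^D_n|\in K_n$. For $d\preceq D$ we have almost surely
\[s_n(z^d_n)\le-d_n+\dist(z^D_n[d_n],z^d_n).\]
So $s_n\in C^d_n$ almost surely, by \eqref{coherent}.

Theorem \ref{helly} now gives finite sets $F_n\subset H(X_n)$ which, for every $d$, almost surely meet $C^d_n$. By Lemma \ref{criterion}, $\dist(x,\im\Psi)\le9\sqrt\epsilon$. Since $\epsilon$ is arbitrary, Lemma \ref{embedding} completes the proof.
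\end{proof}

An ordered field is \emph{Scott complete} if it has no partition $A<B$ into nonempty sets such that $A$ has no maximum, $B$ has no minimum, and the differences $b-a$ with $a\in A$, $b\in B$ take arbitrarily small positive values in the field.

\begin{cor}\label{scott}
In the Mathias model, the field $\R^\N/\omega$ is Scott complete for every nonprincipal ultrafilter $\omega$ on $\N$.
\end{cor}

\begin{proof}
Suppose $A<B$ is such a partition. For each positive $e$ in the field choose $a^e\in A$ and $b^e\in B$ with $b^e-a^e<e$. Also choose $e'>0$ with $a^e+e'\in A$ and $b^e-e'\in B$. Given $\aleph_1$ values of $e$, (M1) provides $e^*>0$ below all the corresponding $e'$, and then $a^{e^*}$ lies in all the corresponding intervals $[a^e,b^e]$.

Apply Theorem \ref{helly} to the sets $[a^e_n,b^e_n]\subset[-\infty,\infty]$. We obtain finite sets $F_n\subset\R$ whose ultraproduct $F$ meets every $[a^e,b^e]$. Distinct points of $F$ differ by at least some fixed $e_0>0$ in the field. Any two of the intervals intersect, so those with $e<e_0/2$ all contain the same point of $F$. That point is the maximum of $A$ or the minimum of $B$, a contradiction.
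\end{proof}

\section{Questions}

Theorems \ref{dichotomy} and \ref{mathias} describe two models of set theory in which the choice of ultrafilter makes no difference. We do not have a criterion for an individual ultrafilter that is valid in every model. Corollary \ref{scott} suggests one.

\begin{quest}
Let $X$ be a proper cocompact CAT(0) space with noncompact Tits boundary. Is $\Psi$ onto exactly when $\R^\N/\omega$ is Scott complete?
\end{quest}

Kent and Ricks also asked whether the maps between Tits boundaries that they associate to a quasi-isometry are injective on homotopy groups \cite[Question 7.2]{KR}. The results above do not address that question.

\end{document}
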